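\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Ll}{{\mathcal L}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\hh}{{\mathbb H}}
\newcommand{\sD}{{\mathsf D}}
\newcommand{\sd}{{\mathsf d}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\phibar}{\overline{\varphi}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sHom}{{\mathcal H}om}
\newcommand{\lgabs}[1]{\bigl|\log|#1|\bigr|}

\title{Direct Images of Harmonic Bundles\\ and a Poincar\'e Inequality}
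\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of the theorem of Donagi, Pantev and
Simpson that computes the direct image of a tame harmonic bundle along a
semistable family of curves from its parabolic Higgs bundle. The original
proof obtains local freeness of the direct image from the decomposition
theorem for twistor $\mathcal D$-modules. We obtain it from a Poincar\'e
inequality for the flat connection on the smooth fibers near a singular
one. We also prove directly that the $L^2$ metric is harmonic. The
Hodge-theoretic inputs are the local asymptotics of a tame harmonic bundle
and the Hodge theorem on a single punctured curve.
\end{abstract}

\tableofcontents

\section{Introduction}

The non abelian Hodge correspondence relates the two objects underlying a
harmonic bundle: a local system $L$ and a Higgs bundle $(E,\varphi)$. On a
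projective variety it is the work of Hitchin, Donaldson, Corlette and
Simpson, see \cite{SimpsonHBLS}. On the complement of a normal crossings
divisor both objects carry filtrations by order of growth. There the
correspondence is due to Simpson \cite{SimpsonHBNC} for curves, to Biquard
\cite{Biquard} for a smooth divisor, and to Mochizuki \cite{MochizukiKH} in
general.

Pushing $L$ forward along a map $f:X\to Y$ is a topological operation, and
one wants an algebraic formula for the matching operation on
$(E,\varphi)$. When $X$ is a curve and $Y$ is a point, Zucker \cite{Zucker}
found the formula for variations of Hodge structure, and Sabbah
\cite{Sabbah} and Mochizuki \cite{MochizukiPure} extended it to tame
harmonic bundles. Simpson \cite{SimpsonFam} studied families with compact
fibers.

Donagi, Pantev and Simpson \cite[Theorem 3.6]{DPS} treat semistable
families of punctured curves. From the parabolic Higgs bundle they build
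two-term complexes $K_a$ on $X$, indexed by $a\in\mathbb R$. They show that
the sheaves $F^i_a=\mathbb R^if_*K_a$ form the parabolic Higgs bundle of
the $i$-th direct image of $L$. We restate this as Theorem \ref{mainth} and
give a new proof of all five of its parts. The formula is applied and
extended in \cite{DPSHecke}.

The main difficulty is to show that $F^i_a$ is locally free at the critical
values of $f$. In \cite{DPS} this comes from the decomposition theorem of
Sabbah and Mochizuki and the compatibility of $V$-filtrations with direct
images, after a comparison of $K_a$ with the de Rham complex of a graph
embedding. An analytic approach is sketched in \cite[\S7.2]{DPS}, but it
takes local freeness as an input. The acknowledgements of \cite{DPS} also
mention a note of Mochizuki, which we have not seen, with a proof uniform
in the twistor parameter. We know of no earlier proof that avoids twistor
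$\mathcal D$-modules.

Our strategy is as follows. The fibers are curves, so by Serre duality and
the Euler characteristic it is enough to show that $\dim\hh^0$ does not
jump at a singular fiber $t=0$. Take a section on that fiber killed by the
Higgs field, and extend it by a partition of unity. On the nearby fiber
$X_t$ the extension $s$ nearly satisfies $(\delbar+\varphi)s=0$. By the
K\"ahler identity it is then nearly flat. By a Poincar\'e inequality it is
close to a flat section. The flat bundles on the fibers $X_t$ are all
topologically the same, and this keeps the constant in the inequality below
a power of $\lgabs{t}$. The relative error in the extension is a positive
power of $|t|$. So every element of $\hh^0$ on the singular fiber is a
limit of flat sections, and the dimension cannot jump.

The other steps build on earlier ideas. That the $L^2$ metric is harmonic
is Simpson's calculation \cite{SimpsonFam} when the fibers are compact. Its
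extension to punctured fibers is used without proof in \cite{DPS}, and we
supply one. To identify the parabolic structure we follow
\cite[\S7.2]{DPS}: an upper bound on norms, applied to the bundle and to
its dual, gives both inclusions.

Section \ref{prelim} states the results that we quote. Section \ref{setup}
defines $K_a$, states the theorem, and proves two lemmas about $K_a$.
Section \ref{free} carries out the argument above. Section \ref{metric}
treats the $L^2$ metric over the smooth fibers, and Section \ref{parab}
finishes the proof. Section \ref{further} comments on its scope.

\section{Preliminaries}\label{prelim}

Here we fix the geometric situation, which is that of \cite{DPS}, and state
the two theorems on which the proof rests. Neither concerns direct images
in a family. We work in the analytic topology, as GAGA allows.

\subsection{The geometry}\label{geom}

Let $f:X\to Y$ map a smooth projective surface onto a smooth projective
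curve, and let $Q\subset Y$ be a reduced divisor. Let $D=D_V+D_H$ be a
reduced simple normal crossings divisor such that $D_V=f^*Q$, the divisor
$D_H$ is \'etale over $Y$, and $f$ is smooth outside $D_V$. For $y\notin Q$
put $X^o_y=X_y-D_H$.

If $t$ is a coordinate on a small disc $U\subset Y$, each point of the
fiber $t=0$ has a chart of one of three kinds:
\begin{itemize}
\item coordinates $(z,t)$, away from $D_H$;
\item coordinates $(z,t)$, with $D_H=\{z=0\}$;
\item at a node, coordinates $(x_1,x_2)$ with $t=x_1x_2$, away from $D_H$.
\end{itemize}
In these charts the line bundle
$\Omega^1_{X/Y}(\log D)=\omega_{X/Y}(D_H)$ is generated by $dz$, by $dz/z$
and by $dx_1/x_1=-dx_2/x_2$ respectively. The fibers are reduced, so the
finite part of the Stein factorization is \'etale. All our assertions are
local on $Y$, and we therefore assume the fibers connected.

A metric on $X-D$ is of \emph{Poincar\'e type} if it is locally mutually
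bounded with a sum of terms $|dz_k|^2/(|z_k|\log|z_k|)^2$, for the
coordinates defining $D$, and $|dz_j|^2$ for the others. Fix a K\"ahler
metric of this type. The area of $X^o_y$ does not depend on $y$. Indeed,
apply Stokes' theorem over an arc in $Y-Q$ after removing the tubes
$|z|<\epsilon$ around $D_H$; the tubes contribute $O(1/|\log\epsilon|)$.

\subsection{Harmonic bundles}

Let $(\Ll,\sD',\sD'',h)$ be a harmonic bundle of rank $n$ on $X-D$. Thus
\[
\sD'=\partial+\phibar,\qquad \sD''=\delbar+\varphi,\qquad (\sD'')^2=0,
\]
the connection $\nabla=\partial+\delbar$ is unitary, $\phibar$ is the
adjoint of $\varphi$, and $\sD=\sD'+\sD''$ is flat. Let $L$ be the local
system of flat sections. Objects attached to the dual harmonic bundle carry
a check, as in $\check E$. We keep the standing assumption
\cite[Hypothesis 2.2]{DPS} in the following form, which is stable under
duality.

\begin{hypothesis}\label{hyp}
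The harmonic bundle is tame with nilpotent residues. That is, in a local
expression $\varphi=\sum\varphi_k\,dz_k/z_k+\sum\varphi_j\,dz_j$ the
characteristic polynomials of the coefficients extend holomorphically
across the divisor, and that of $\varphi_k$ has only the root $0$ along
$z_k=0$.
\end{hypothesis}

Let $\beta$ assign a real number to each component of $D$. Write $E_\beta$
for the sheaf on $X$ of $\delbar$-holomorphic sections of $\Ll$ whose norm
is $O(\prod|z_k|^{-\beta_k-\epsilon})$ for every $\epsilon>0$. Let
$E^-_\beta$ be obtained by lowering the entries of $\beta$ along $D_H$ by a
sufficiently small amount, and put $\Gr(E_\beta)=E_\beta/E^-_\beta$.

\begin{theorem}[Simpson, Mochizuki]\label{local}
Assume Hypothesis \ref{hyp}.
\begin{enumerate}
\item[(a)] The $E_\beta$ form a locally abelian parabolic bundle on which
$\varphi$ is logarithmic. The dual of $E_\beta$ is $\check E_{\beta'}$,
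where $\beta'_k=1-\beta_k-\delta$ and $\delta>0$ is sufficiently small.
\item[(b)] The Higgs field is bounded with respect to $h$ and a metric of
Poincar\'e type. Hence so is the curvature $-[\varphi,\phibar]$ of
$\nabla$. This holds on curves as well.
\item[(c)] The nilpotent endomorphism $N$ of $\Gr(E_\beta)$ induced by the
residue of $\varphi$ has constant conjugacy class on each component of
$D_H$. Thus its monodromy weight filtration is a filtration by subbundles.
\item[(d)] Near a point of $D_H-D_V$, let $(e_j)$ be a frame of $E_\beta$
compatible with the parabolic filtration and with the weight filtrations on
its graded pieces. Let $e_j$ have parabolic degree $b_j$ and weight $w_j$.
Then $h$ is mutually bounded with the metric in which the $e_j$ are
orthogonal of lengths $|z|^{-b_j}\lgabs{z}^{w_j/2}$.
\end{enumerate}
\end{theorem}

For (a) see \cite[Chapter 8]{MochizukiPure} and
\cite[Chapter 21]{MochizukiWild}, or the exposition \cite{FFO}. Part (b) is
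\cite[Theorem 1]{SimpsonHBNC} and \cite[Proposition 4.1]{MochizukiNil}.
Part (d) is the norm estimate of \cite[Chapter 13]{MochizukiPure} along a
smooth divisor. Part (c) is \cite[Lemma 12.34]{MochizukiPure}. At
$p\in D_H\cap D_V$ that lemma says that $\Gr N_p$, the graded endomorphism
for the parabolic filtration along $D_V$, has the generic conjugacy class.
Then so does $N_p$, because $\rk N_p^m$ lies between $\rk(\Gr N_p)^m$ and
the generic rank of $N^m$.

A flat section $s$ satisfies $\nabla s=-(\varphi+\phibar)s$. So (b) implies
\begin{equation}\label{transport}
\begin{minipage}{0.8\textwidth}
flat transport along a path of Poincar\'e length $l$ changes norms by a
factor between $e^{-Cl}$ and $e^{Cl}$.
\end{minipage}
\end{equation}

\subsection{Hodge theory on one fiber}\label{onefiber}

Fix $y\notin Q$, write $j:X^o_y\hookrightarrow X_y$, and give $X^o_y$ any
conformal metric of Poincar\'e type. For $\sd=\sD$ or $\sD''$, the $L^2$
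complex of $\sd$ is the complex of fine sheaves on $X_y$ consisting of
$\Ll$-valued forms $\omega$ with $\omega$ and $\sd\omega$ locally $L^2$.

\begin{theorem}[Zucker, Sabbah, Mochizuki]\label{zucker}
The inclusion of $j_*(L|_{X^o_y})$ in the $L^2$ complex of $\sD$ is a
quasiisomorphism. So is the inclusion of the subcomplex of holomorphic
forms in the $L^2$ complex of $\sD''$.
\end{theorem}

See \cite[\S6.2]{Sabbah} and the appendix of \cite{MochizukiPure}, which
extend \cite{Zucker}. We recall the standard consequences. Both $L^2$
cohomologies are finite dimensional, so the differentials have closed
range. The metric is complete, so compactly supported forms are dense for
the graph norms. The K\"ahler identity $\Delta_{\sD}=2\Delta_{\sD''}$ of
\cite{SimpsonHBLS} then shows that both cohomologies are represented by the
same space $\Hh^i_y$ of $L^2$ harmonic forms. It also gives
\begin{equation}\label{kahler}
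\|\sD s\|^2=2\|\sD''s\|^2
\end{equation}
for each $L^2$ section $s$ such that $\sD''s$ is $L^2$.

Let $G^i$ be the local system on $Y-Q$ with fibers
$H^i(X_y,j_*(L|_{X^o_y}))$. It is the middle perversity direct image of
$L$. The isomorphisms $G^i_y\cong\Hh^i_y$, for our fixed K\"ahler metric,
define the \emph{$L^2$ metric} $k$ on $G^i$.

Elements of $\Hh^0_y$ are killed by $\sD'$ and $\sD''$, hence by $\nabla$,
so they have constant length. Moreover $\Hh^2_y=\Hh^0_y\cdot{\rm vol}$,
and the $L^2$ norm of a one-form is conformally invariant. Therefore the
norm of a class of degree $i$ depends on the metric of $X^o_y$ only through
a factor ${\rm Area}^{(1-i)/2}$.

\section{Main setup and results}\label{setup}

In this section we recall the complex of \cite{DPS} and state the theorem.
We then establish the two properties of the complex needed at a singular
fiber, namely a norm bound and a duality.

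\subsection{The $L^2$ parabolic Dolbeault complex}

Let $\alpha(a)$ have entry $a$ along $D_V$ and $0$ along $D_H$. Let
$W_{\ell,a}\subset E_{\alpha(a)}$ be the preimage of the $\ell$-th step of
the weight filtration of $N$ on $\Gr(E_{\alpha(a)})$. It is locally free by
Theorem \ref{local}(c). The complex denoted
${\rm DOL}^{\rm par}_{L^2}(X/Y,E_{\alpha(a)})$ in \cite{DPS} is
\[
K_a:=\Bigl[\,W_{0,a}\stackrel{\varphi}{\longrightarrow}
W_{-2,a}\otimes\Omega^1_{X/Y}(\log D)\,\Bigr],
\]
placed in degrees $0$ and $1$. These complexes increase with $a$, are right
continuous with a discrete set of jumps, and satisfy $K_{a+1}=K_a(D_V)$.

By Theorem \ref{local}(d), a local section $e$ of $W_{\ell,a}$ satisfies
\begin{equation}\label{cusp}
|e|\le C\,\lgabs{z}^{\ell/2}
\end{equation}
near each point of $D_H-D_V$. The same theorem shows that for $y\notin Q$
the restriction $K_a|_{X_y}$ is exactly the complex of holomorphic $L^2$
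forms. Hence
\begin{equation}\label{fiberiso}
\hh^i(X_y,K_a|_{X_y})\cong\Hh^i_y\cong G^i_y\qquad(y\notin Q).
\end{equation}

Let $M_a\subset W_{0,a}\otimes\Omega^1_X(\log D)$ be the preimage of
$K^1_a$. The coefficients of $\varphi$ commute with $N$, so they preserve
each $W_{\ell,a}$. Thus $\varphi$ defines an absolute complex
$\widetilde K_a=[\,W_{0,a}\to M_a\to W_{-2,a}\otimes\Omega^2_X(\log D)\,]$,
with an exact sequence
\begin{equation}\label{gm}
0\to f^*\Omega^1_Y(\log Q)\otimes K_a[-1]\to\widetilde K_a\to K_a\to0 .
\end{equation}
Put $F^i_a:=\mathbb R^if_*K_a$. The \emph{Gauss--Manin Higgs field} is the
connecting map $\theta:F^i_a\to\Omega^1_Y(\log Q)\otimes F^i_a$.

Over a disc $U$ we compute $F^i_a(U)$ by the Dolbeault resolution
\[
A^i(K_a):=\bigoplus_{p}A^{0,i-p}(f^{-1}U,K^p_a)
\]
with differential $\sD''$, and we define $A^i(\widetilde K_a)$ likewise.
For $\omega\in A^i(K_a)$ we write $\omega_t$ for its restriction to the
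fiber over $t$.

\subsection{The main theorem}

\begin{theorem}[{\cite[Theorem 3.6]{DPS}}]\label{mainth}
Under Hypothesis \ref{hyp}, the following hold for $i=0,1,2$.
\begin{enumerate}
\item Each $F^i_a$ is locally free, and $\underline F^i=\{F^i_a\}$ is a
parabolic bundle on $(Y,Q)$.
\item The $F^i_a$ commute with base change. In particular
$F^i_a(y)=\hh^i(X_y,K_a|_{X_y})$ for every $y\in Y$.
\item The pair $(\underline F^i,\theta)$ is a parabolic Higgs bundle.
\item It corresponds to the local system $G^i$, with trivial filtrations,
under the non abelian Hodge correspondence.
\item Through \eqref{fiberiso}, the $L^2$ metric $k$ is a harmonic metric
for $(\underline F^i,\theta)$ over $Y-Q$, and the parabolic structure is
the one defined by the growth of $k$.
\end{enumerate}
\end{theorem}

\subsection{Norms near a singular fiber}

Let $t$ be a coordinate centered at $q\in Q$. We write $u\preceq w$ if for
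every $\epsilon>0$ there is a constant $C_\epsilon$ such that
$u\le C_\epsilon|t|^{-\epsilon}w$ for small $t\neq 0$. This notation
absorbs powers of $\lgabs{t}$.

It is convenient to use an auxiliary metric $g$ on the fibers near $X_q$.
We obtain it by patching, with a partition of unity on $X$, the metrics
\[
|dz|^2,\qquad |dz|^2/(|z|\log|z|)^2,\qquad |dx_1/x_1|^2
\]
in the three kinds of chart. The $g$-area of $X^o_t$ is bounded away from
zero and is $O(\lgabs{t})$.

\begin{lemma}\label{size}
If $\omega\in A^i(K_a)$, the $L^2$ norm of $\omega_t$ for $g$ and $h$
satisfies $\|\omega_t\|\preceq|t|^{-a}$.
\end{lemma}

\begin{proof}
In view of the area bound, it suffices to prove the estimate pointwise and
uniformly in each chart. Smooth forms on $X$ restrict to $g$-bounded forms
on the fibers. Away from $D_H$, so does a generator of
$\Omega^1_{X/Y}(\log D)$. There the estimate is the definition of
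$E_{\alpha(a)}$, since $|x_1|^{-a}|x_2|^{-a}=|t|^{-a}$ at a node.

Near $D_H\cap X_q$ we have $|dz/z|_g\le C\lgabs{z}$. So we need
\[
|e(z,t)|\preceq|t|^{-a}\,\lgabs{z}^{\ell/2},
\]
uniformly in $z$, for a holomorphic section $e$ of $W_{\ell,a}$. We use the
usual maximum principle for bundles of bounded curvature, as in
\cite[Chapter 21]{MochizukiWild}. By Theorem \ref{local}(b) there is a
constant $C$, independent of $z$, for which
\[
\chi(t)=\log|e(z,t)|+a\log|t|-C\log\lgabs{t}
\]
is subharmonic on $0<|t|\le r$. For each $\epsilon>0$ the function
$\chi+\epsilon\log|t|$ tends to $-\infty$ as $t\to0$, because
$e\in E_{\alpha(a)}$. Hence $\chi\le\max_{|t|=r}\chi$. Now apply
\eqref{cusp} along the compact circle $z=0$, $|t|=r$.
\end{proof}

\subsection{Duality}

Given $a$, put $a'=1-a-\delta$, with $\delta>0$ as in Theorem
\ref{local}(a). The comparison of weights in the next proof goes back to
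Zucker and is also used in \cite[\S7.2]{DPS}.

\begin{lemma}\label{duality}
Wedge product defines a map $K_a\otimes\check K_{a'}\to\omega_{X/Y}[-1]$.
For every $y\in Y$ it induces a perfect pairing between
$\hh^i(X_y,K_a|_{X_y})$ and $\hh^{2-i}(X_y,\check K_{a'}|_{X_y})$.
\end{lemma}

\begin{proof}
By Theorem \ref{local}(a), the functor $\sHom(-,\Oo_X(-D_H))$ takes the
inclusion $E^-_{\alpha(a)}\subset E_{\alpha(a)}$ to
$\check E_{\alpha(a')}\supset\check E^-_{\alpha(a')}$. The two quotients
are dual bundles on $D_H$, and $\check N$ is minus the transpose of $N$. So
step $\ell$ of one weight filtration is the annihilator of step $-\ell-1$
of the other, and the functor takes $W_{\ell,a}$ to
$\check W_{-\ell-1,a'}$. Therefore
\[
\sHom(K_a,\omega_{X/Y}[-1])\cong
\bigl[\,\check W_{1,a'}\stackrel{\check\varphi}{\longrightarrow}
\check W_{-1,a'}\otimes\Omega^1_{X/Y}(\log D)\,\bigr].
\]
This complex contains $\check K_{a'}$, and the quotient is the isomorphism
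$\check N:\Gr^W_1\to\Gr^W_{-1}$. The inclusion is thus a quasiisomorphism
of bounded complexes of vector bundles, and it remains one on each $X_y$.
Serre duality on the nodal curve $X_y$ gives the result.
\end{proof}

\section{Local freeness}\label{free}

This section proves parts 1, 2 and 3 of the theorem. Fix $q\in Q$ and a
coordinate $t$ centered there. We only need the fibers over a real segment
$0<t\le t_0$. Norms of forms on them are $L^2$ norms for $g$ and $h$.

\subsection{A Poincar\'e inequality}

Let $\Sigma_t$ be the compact surface obtained from $X_t$ by removing the
discs $|z|<r$ around $D_H$, for a fixed small $r$. It is a deformation
retract of $X^o_t$, so its space of flat sections is $G^0_t$.

\begin{lemma}\label{poincare}
For every smooth section $s$ of $\Ll$ on $\Sigma_t$ there is a flat section
$\pi_ts$ with
\[
\|s-\pi_ts\|_{\Sigma_t}\preceq\|\sD s\|_{\Sigma_t},
\]
the constants being independent of $s$.
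\end{lemma}

\begin{proof}
On the fixed surface $\Sigma_{t_0}$, Rellich's lemma gives
$\|s-\pi s\|\le C\|\sD s\|$ for all $s$ of class $W^{1,2}$, where $\pi$ is
the orthogonal projection to the flat sections. Put $\tau=|\log t|$. It is
enough to identify the flat bundles on $\Sigma_{t_0}$ and $\Sigma_t$ in a
way that distorts $g$ and $h$ by at most a power of $\tau$.

After rescaling, assume that the charts at the nodes contain disjoint
closed unit bidiscs. Outside the open bidiscs, the $\Sigma_t$ form a smooth
proper family of surfaces with boundary, including at $t=0$. Trivialize it
smoothly, keeping $x_1$ constant on the boundary circles $|x_1|=1$ and
$x_2$ constant on the circles $|x_2|=1$. Parametrize the part of $\Sigma_t$
inside each bidisc by
\[
(x_1,x_2)=(t^{\rho}e^{\sqrt{-1}\vartheta},\,
t^{1-\rho}e^{-\sqrt{-1}\vartheta}),
\qquad 0\le\rho\le1,\quad\vartheta\in\mathbb R/2\pi\mathbb Z .
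\]
These trivializations agree on the boundary circles. Together they give
homeomorphisms $\psi_t:\Sigma_{t_0}\to\Sigma_t$ depending continuously on
$t$. Since $|dx_1/x_1|^2=\tau^2d\rho^2+d\vartheta^2$, the $\psi_t$ are
bi-Lipschitz for $g$ with constant $O(\tau)$.

Identify the flat bundles by transport along the paths
$t\mapsto\psi_t(p)$. On such a path the Poincar\'e line element of $X-D$ is
at most $C\,d\tau/\tau$. This is clear outside the bidiscs. Inside them,
\[
\frac{|dx_1/x_1|}{1+\lgabs{x_1}}=\frac{\rho\,d\tau}{1+\rho\tau}
\le\frac{d\tau}{\tau},
\]
and the same holds for $x_2$ with $1-\rho$ in place of $\rho$. So the paths
have length $O(\log\tau)$. By \eqref{transport}, the transport distorts $h$
by at most a power of $\tau$.
\end{proof}

\subsection{Sections on the singular fiber}

\begin{proposition}\label{nojump}
We have $\dim\hh^0(X_q,K_a|_{X_q})\le\rk G^0$.
\end{proposition}

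\begin{proof}
An element $\sigma$ of the space on the left is a section of $K^0_a/tK^0_a$
killed by the relative Higgs field. Lift it to holomorphic sections $s_j$
of $K^0_a$ on an open cover of $X_q$ in $X$. Put $s=\sum\chi_js_j$, where
$(\chi_j)$ is a partition of unity near $X_q$. The differences $s_j-s_l$
lie in $tK^0_a$, and the $\varphi s_j$ lie in $tK^1_a$. Hence
\[
s\in A^0(K_a),\qquad s|_{X_q}=\sigma,\qquad
\sD''s\in tA^1(K_a)=A^1(K_{a-1}).
\]
Lemma \ref{poincare}, the identity \eqref{kahler} on $X^o_t$, and Lemma
\ref{size} give in turn
\begin{equation}\label{key}
\|s_t-\pi_ts_t\|_{\Sigma_t}\preceq\|\sD s_t\|
=\sqrt2\,\|\sD''s_t\|\preceq t^{1-a}.
\end{equation}

On each irreducible component of $X_q$ choose a small closed disc $B_m$
away from the nodes and from the discs $|z|\le r$. Near it choose
coordinates $(z,t)$ and a holomorphic frame of $E_{\alpha(a)}$. A section
$w$ on the fiber over $t$ then has a vector of coefficients
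\[
c_t(w)\in\bigoplus_mL^2(B_m)^{\oplus n},
\]
which lies in a space independent of $t$. The dual frames are sections of
$\check E_{\alpha(a')}$, so
$\|c_t(w)\|\preceq t^{-a'}\|w\|_{\Sigma_t}$. With \eqref{key} this yields
\[
\|c_t(s_t)-c_t(\pi_ts_t)\|\preceq t^{1-a-a'}=t^{\delta}.
\]
Clearly $c_t(s_t)\to c_0(\sigma)$ as $t\to0$. Therefore
$c_t(\pi_ts_t)\to c_0(\sigma)$ too.

Since $X_q$ is reduced and $K^0_a$ is locally free, $c_0$ is injective on
holomorphic sections. Let $\sigma$ run through a basis of $\hh^0$. The
vectors $c_0(\sigma)$ are linearly independent, so the corresponding flat
sections $\pi_ts_t$ are linearly independent for small $t$.
\end{proof}

\begin{corollary}\label{parts123}
Parts 1, 2 and 3 of Theorem \ref{mainth} hold.
\end{corollary}

\begin{proof}
Put $d^i(y)=\dim\hh^i(X_y,K_a|_{X_y})$. The terms of $K_a$ are flat over
$Y$, so the $d^i$ are upper semicontinuous and $d^0-d^1+d^2$ is constant.
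By \eqref{fiberiso} and Proposition \ref{nojump}, $d^0$ is constant. The
same is true for $\check K_{a'}$, so $d^2$ is constant by Lemma
\ref{duality}. Hence $d^1$ is constant. Grauert's theorem now gives local
freeness and base change.

For $a\le b$ the map $F^i_a\to F^i_b$ is an isomorphism outside $Q$, so it
is injective. Right continuity, discreteness of the jumps and the relation
$F^i_{a+1}=F^i_a(Q)$ are inherited from $K_a$. The sequences \eqref{gm} are
compatible as $a$ varies, so $\theta$ respects the parabolic structure.
Finally $\theta\wedge\theta=0$ because $Y$ is a curve.
\end{proof}

\section{The harmonic metric}\label{metric}

In this section we work over $Y-Q$ and prove the following statement.
Degrees $0$ and $2$ are immediate. In degree $1$ we first place the forms
on all nearby fibers in one Hilbert space, and then carry out the
calculation of \cite{SimpsonFam} in that space.

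\begin{proposition}\label{harmonic}
The metric $k$ is a smooth harmonic metric on the flat bundle $G^i$. The
isomorphisms \eqref{fiberiso} identify its Higgs bundle with
$(F^i_a,\theta)|_{Y-Q}$.
\end{proposition}

\subsection{Degrees $0$ and $2$}

Evaluate elements of $\Hh^0_y$ along a local holomorphic section $\gamma$
of $f$ that avoids $D$. This realizes $G^0$ as a flat subbundle of
$\gamma^*\Ll$, and $(F^0_a,\theta)$ as a Higgs subbundle with the same
fibers. A subbundle preserved by $\sD$ and $\sD''$ is preserved by each of
$\partial,\delbar,\varphi,\phibar$, so it is a harmonic bundle. Its metric
is $k$ divided by the area of the fibers, which is constant. This settles
$i=0$.

Let $\kappa$ be a smooth K\"ahler form on $X$. Multiplication by $\kappa$
commutes with $\sD$ and $\sD''$, and it acts on the Dolbeault resolution of
\eqref{gm} because $W_{0,a}(-D_H)\subset W_{-2,a}$. It therefore gives a
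flat map $G^0\to G^2$ and a map of Higgs bundles $F^0_a\to F^2_a$. On
harmonic forms both maps are $\sigma\mapsto c\,\sigma\cdot{\rm vol}$, with
the constant $c=\int_{X_y}\kappa/{\rm Area}>0$. So the case $i=2$ follows
from the case $i=0$.

\subsection{Smooth dependence on the fiber}

Let $t$ be a coordinate on a small disc $U\subset Y-Q$, and let $S=X^o_0$.
Choose a smooth vector field $v$ of type $(1,0)$ that lifts
$\partial/\partial t$ and equals $\partial/\partial t$ in the charts
$(z,t)$ near $D_H$. Lifting the rays of $U$ by means of $v$ and $\bar v$
gives a smooth trivialization $X_0\times U\cong f^{-1}U$. Near $D_H$ it is
given by $(z,t)$, and along $X_0$ its horizontal lift of
$\partial/\partial t$ is $v$.

Flat transport identifies $\Ll$ with the pullback of $\Ll|_S$. Forms on
$X^o_t$ thus become forms on $S$, and the fiberwise operator $\sD$ does not
depend on $t$. Let $\bH$ be the Hilbert space of $\Ll$-valued $L^2$
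one-forms on $S$, with product $\langle\ ,\ \rangle$. Let
$\langle\ ,\ \rangle_t$ be the $L^2$ product of one-forms on $X^o_t$.

\begin{lemma}\label{smooth}
After shrinking $U$, the following hold.
\begin{enumerate}
\item[(a)] We have $\langle\mu,\nu\rangle_t=\langle R_t\mu,\nu\rangle$ for
a smooth family $R_t$ of bounded invertible operators on $\bH$.
\item[(b)] For $\omega\in A^1(K_a)$, the map $t\mapsto\omega_t\in\bH$ is
smooth.
\item[(c)] The harmonic representatives $\nu_t$ of a flat section of $G^1$
form a smooth map $U\to\bH$. Its derivatives lie in the space $\bB$ of
$\sD$-exact forms of the $L^2$ complex.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) and (b) only the charts around $D_H$ need attention. On each disc
$\{z\}\times U$ take a flat frame that is orthonormal at $t=0$. Let
$\mathsf h$ be the matrix of $h$, let $\phi$ be that of $\varphi(v)$, and
let $\phi^*=\mathsf h^{-1}\bar\phi^{\,T}\mathsf h$. Let $e$ be a
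holomorphic section of $W_{\ell,a}$. In this frame
\[
\partial_t\mathsf h=-2\mathsf h\phi,\qquad
\partial_{\bar t}\phi=[\phi^*,\phi],\qquad
\partial_{\bar t}e=\phi^*e .
\]
By Theorem \ref{local}(b) and \eqref{transport}, the matrices
$\mathsf h^{\pm1}$ and $\phi$ are bounded independently of $z$. Apply the
interior $W^{m,p}$ estimates for the Cauchy--Riemann operator repeatedly,
with $p>2$. The first two equations bound all $(t,\bar t)$-derivatives of
$\mathsf h^{\pm1}$ and $\phi$ on a smaller disc, independently of $z$. The
conformal structure is constant in these charts, so (a) follows.

The third equation then bounds each $(t,\bar t)$-derivative of $e$ by a
constant times $\sup_t|e(z,t)|$, which is $O(\lgabs{z}^{\ell/2})$ by
\eqref{cusp}. Now $\omega_t$ is a combination, with coefficients smooth on
$X$, of forms $e\,dz/z$ with $\ell=-2$ and $e\,d\bar z$ with $\ell=0$. So
each of its $(t,\bar t)$-derivatives is dominated by a fixed $L^2$ form,
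which gives (b).

The metrics on the fibers and on $\Ll$ are mutually bounded as $t$ varies,
so the $L^2$ complex of $\sD$ does not depend on $t$. Let $\bZ\subset\bH$
be its space of closed one-forms. A flat section of $G^1$ is a fixed class
$[\nu]\in\bZ/\bB$. If $\Pi$ is the orthogonal projection onto the closed
subspace $\bB$, the harmonic representative of this class at $t$ is
\[
\nu_t=\nu-(\Pi R_t|_{\bB})^{-1}\Pi R_t\nu .
\]
This proves (c).
\end{proof}

In particular $k$ is a smooth metric on $G^1$.

\subsection{Calculation in degree $1$}

All derivatives in $t$ are now taken at $t=0$. Let $\omega$ be a smooth
family of one-forms on the fibers $X^o_t$, and extend it to a one-form
$\Omega$ on the total space. For $\xi\in\{v,\bar v\}$ and
$\sd\in\{\sD,\sD',\sD''\}$ put
\begin{equation}\label{cartan}
\sd_\xi\omega:=(\iota_\xi\sd\Omega+\sd\iota_\xi\Omega)|_S .
\end{equation}
This does not depend on $\Omega$, because $\iota_\xi\sd+\sd\iota_\xi$
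commutes with multiplication by $dt$ and $d\bar t$. By Cartan's formula,
$\sD_v$ and $\sD_{\bar v}$ are the derivatives $\partial_t$ and
$\partial_{\bar t}$ in our trivialization.

In holomorphic coordinates write
$v=\partial/\partial t+b\,\partial/\partial z$ and
$\Omega=e\,dz+e'\,d\bar z$. Then \eqref{cartan} reads
\begin{align*}
\sD''_v\omega&=\varphi(v)\omega+b_{\bar z}\,e\,d\bar z,&
\sD'_v\omega&=(\nabla_ve+b_ze)\,dz+(\nabla_ve')\,d\bar z,\\
\sD'_{\bar v}\omega&=\varphi(v)^*\omega+\overline{b_{\bar z}}\,e'\,dz,&
\sD''_{\bar v}\omega&=(\nabla_{\bar v}e)\,dz
+(\nabla_{\bar v}e'+\overline{b_z}\,e')\,d\bar z .
\end{align*}
Near the punctures $b=0$ and $\varphi(v)$ is bounded. So the left column
shows that $T:=\sD''_v$ is a bounded operator on $\bH$ with adjoint
$T^*=\sD'_{\bar v}$. Consequently
\[
\sD'_v=\partial_t-T,\qquad \sD''_{\bar v}=\partial_{\bar t}-T^* .
\]

We claim that all smooth maps $\mu,\nu:U\to\bH$ satisfy
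\begin{equation}\label{leibniz}
\partial_{\bar t}\langle\mu,\nu\rangle_t=
\langle(\partial_{\bar t}-T^*)\mu,\nu\rangle
+\langle\mu,(\partial_t-T)\nu\rangle .
\end{equation}
Suppose first that $\mu$ and $\nu$ are constant maps whose values are
smooth and compactly supported. The integrand of $\langle\mu,\nu\rangle_t$
is $\rho\sqrt{-1}\,dz\wedge d\bar z$, where $\rho$ is the sum of the
$h$-products of corresponding coefficients. Its Lie derivative along
$\bar v$ restricts on $S$ to
$(\bar v\rho+\overline{b_z}\rho)\sqrt{-1}\,dz\wedge d\bar z$. By the right
column above, this is the integrand of
$\langle\sD''_{\bar v}\mu,\nu\rangle+\langle\mu,\sD'_v\nu\rangle$, so
\eqref{leibniz} holds. By density we get $\partial_{\bar t}R_t=-2T^*$, and
the product rule gives \eqref{leibniz} in general.

\begin{proof}[Proof of Proposition \ref{harmonic} for $i=1$]
Write the flat connection of $G^1$ as $\nabla^G+\Psi$, with $\nabla^G$
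unitary and $\Psi$ self-adjoint for $k$. We must show that every
holomorphic section $u$ of $F^1_a$ is a smooth section of $G^1$ with
\[
\Psi(\partial_t)u=\theta(\partial_t)u,\qquad \nabla^G_{\bar t}u=0 .
\]
As $\theta$ is holomorphic, these equations also show that $k$ is harmonic.
The center of $U$ is arbitrary, so we check them at $t=0$.

Let $P$ be the orthogonal projection of $\bH$ onto $\Hh^1_0$. Let $\mu,\nu$
be the harmonic representatives of two flat sections. Their derivatives are
orthogonal to $\Hh^1_0$ by Lemma \ref{smooth}(c), so \eqref{leibniz} gives
$\partial_{\bar t}k(\mu,\nu)=-2\langle\mu,T\nu\rangle$. For flat sections
this derivative is also $-2k(\mu,\Psi(\partial_t)\nu)$. Hence
\begin{equation}\label{psi}
\Psi(\partial_t)=PT\ \text{ on }\Hh^1_0,\qquad
\nabla^G_t\nu=-PT\nu=P(\partial_t-T)\nu .
\end{equation}

Represent $u$ by a cocycle $\omega\in A^1(K_a)$ and lift it to
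$\Omega\in A^1(\widetilde K_a)$. By the definition of $\theta$ we have
$\sD''\Omega=dt\wedge\eta$, where $\eta\in A^1(K_a)$ represents
$\theta(\partial_t)u$. So \eqref{cartan} gives, on $S$,
\begin{equation}\label{homotopy}
T\omega_0=\eta_0+\sD''(\iota_v\Omega),\qquad
(\partial_{\bar t}-T^*)\omega=\sD''(\iota_{\bar v}\Omega).
\end{equation}
Since $v$ is logarithmic along $D_H$, both $\iota_v\Omega$ and
$\iota_{\bar v}\Omega$ lie in $A^0(K_a)$. Their differentials therefore lie
in the space $\bB''\subset\bH$ of $\sD''$-exact forms of the $L^2$ complex.
This space is closed and orthogonal to $\Hh^1_0$, and it contains
$\omega_0-P\omega_0$.

All of this applies to the \emph{test forms} $\Omega=\sD''s$, where $s$ is
a smooth section vanishing near $D_H$. For these $u=0$ and $\eta=0$, and
their restrictions $\omega_0$ are dense in $\bB''$.

For test forms, the first equation of \eqref{homotopy} shows that
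$T\bB''\subset\bB''$. For general $u$ it then gives
\[
\Psi(\partial_t)u=PTP\omega_0=PT\omega_0=P\eta_0=\theta(\partial_t)u .
\]

Next, $k(u,\nu)=\langle\omega_t,\nu_t\rangle_t$ is smooth by Lemma
\ref{smooth} for each flat section $\nu$, so $u$ is smooth. By
\eqref{leibniz} and the second equation of \eqref{homotopy},
\[
\partial_{\bar t}k(u,\nu)=\langle\omega_0,(\partial_t-T)\nu\rangle .
\]
For test forms the left side vanishes, so $(\partial_t-T)\nu$ is orthogonal
to $\bB''$. For general $u$ we may therefore replace $\omega_0$ by
$P\omega_0$. By \eqref{psi} we obtain
$\partial_{\bar t}k(u,\nu)=k(u,\nabla^G_t\nu)$ for all flat $\nu$. As
$\nabla^G$ is unitary, this says that $\nabla^G_{\bar t}u=0$.
\end{proof}

\section{The parabolic structure}\label{parab}

It remains to describe the harmonic bundle of Proposition \ref{harmonic}
near a point $q\in Q$. We first show that it is tame with trivial
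filtrations, and then determine the growth of its holomorphic sections. Let
$t$ be a coordinate centered at $q$.

\subsection{Tameness}

The next lemma is the Higgs analogue of the classical argument for the
residue of a Gauss--Manin connection, as in \cite[\S2]{Steenbrink}.

\begin{lemma}\label{nilp}
The residue of $\theta$ on $F^i_a(q)$ is nilpotent.
\end{lemma}

\begin{proof}
Restrict \eqref{gm} to $X_q$ and trivialize $\Omega^1_Y(\log Q)$ by $dt/t$.
The sequence stays exact, and it defines an endomorphism $\Theta$ of
$K_a|_{X_q}$ in the derived category. By base change, $\Theta$ induces the
residue of $\theta$ on $\hh^i=F^i_a(q)$. By the hypercohomology spectral
sequence, it is enough to show that $\Theta$ is nilpotent on the cohomology
sheaves.

Locally, a holomorphic logarithmic vector field $\xi$ lifting
$t\,\partial/\partial t$ splits \eqref{gm} term by term: lift a relative
form to the form $\Omega$ with $\iota_\xi\Omega=0$. Since then
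$\iota_\xi(\varphi\wedge\Omega)=\varphi(\xi)\Omega$, the map $\Theta$ is
locally represented by $\varphi(\xi)$.

In a chart $(z,t)$ take $\xi=t\,\partial/\partial t$. Then
$\varphi(\xi)^n$ vanishes on $X_q$ by Hypothesis \ref{hyp}. At a node we
may use either $\xi_1=x_1\,\partial/\partial x_1$ or
$\xi_2=x_2\,\partial/\partial x_2$, and $\varphi(\xi_j)^n$ is divisible by
$x_j$. So $\Theta^{2n}$ acts on the cohomology sheaves as
$\varphi(\xi_1)^n\varphi(\xi_2)^n$, which is divisible by $t$.
\end{proof}

\begin{corollary}\label{tame}
The harmonic bundle $(G^i,k)$ is tame, and its filtered local system has
trivial filtrations.
\end{corollary}

\begin{proof}
Its Higgs field $\theta$ is logarithmic on $F^i_a$ with nilpotent residue,
so Hypothesis \ref{hyp} holds on $(Y,Q)$. We can thus apply
\eqref{transport} on $Y-Q$. Along a ray towards $q$, the norm of a nonzero
flat section lies between two powers of $\lgabs{t}$. This is the required
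triviality.
\end{proof}

\subsection{Order of growth}

\begin{proposition}\label{growth}
A holomorphic section $u$ of $F^i_a$ over a punctured neighborhood of $q$
extends to a section of $F^i_a$ at $q$ if and only if
$|u|_k\preceq|t|^{-a}$.
\end{proposition}

\begin{proof}
Suppose that $u$ extends, and represent it by $\omega\in A^i(K_a)$. A
harmonic form has the least norm in its class. By \S\ref{onefiber}, passing
to the metric $g$ changes the norms of classes by at most a power of
$\lgabs{t}$. So Lemma \ref{size} gives
$|u|_k\preceq\|\omega_t\|\preceq|t|^{-a}$.

For the converse, Lemma \ref{duality} and Corollary \ref{parts123} give a
perfect pairing of vector bundles
\[
(\ ,\ ):F^i_a\otimes\check F^{2-i}_{a'}\longrightarrow
R^1f_*\omega_{X/Y}=\Oo_Y .
\]
On a smooth fiber it is a fixed multiple of $\int\omega\wedge\check\omega$,
for representatives $\omega$ and $\check\omega$. Compactly supported forms
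are dense for the graph norm, so Stokes' theorem lets us replace both
representatives by their harmonic parts. Hence
$|(u,w)|\le C\,|u|_k\,|w|_{\check k}$.

Suppose now that $|u|_k\preceq|t|^{-a}$, and let $w$ be a section of
$\check F^{2-i}_{a'}$ near $q$. The first paragraph, applied to the dual
harmonic bundle, gives $|w|_{\check k}\preceq|t|^{-a'}$. So
\[
|(u,w)|\preceq|t|^{-a-a'}=|t|^{-1+\delta},
\]
and the holomorphic function $(u,w)$ extends across $q$. This holds for
every $w$ and the pairing is perfect, so $u$ extends.
\end{proof}

\subsection{Completion of the proof}

Parts 1, 2 and 3 of Theorem \ref{mainth} are Corollary \ref{parts123}.
Propositions \ref{harmonic} and \ref{growth} together are part 5. By these
propositions and Corollary \ref{tame}, $(G^i,k)$ is a tame harmonic bundle
whose filtered local system is $G^i$ with trivial filtrations and whose
parabolic Higgs bundle is $(\underline F^i,\theta)$. This is what it means
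for the two objects to correspond in \cite{SimpsonHBNC}, so part 4 holds.
\qed

\section{Further considerations}\label{further}

Theorems \ref{local} and \ref{zucker} are substantial results, but they are
needed already to define $K_a$ and the metric $k$, and the proof in
\cite{DPS} depends on them too. The first is a local statement about $\Ll$,
and the second is about one smooth fiber. Neither says anything about the
cohomology of a singular fiber. That information comes from Lemma
\ref{poincare} and Proposition \ref{nojump}. They replace the twistor
$\mathcal D$-module attached to $\Ll$, its decomposition theorem, the
$V$-filtration of the graph embedding, and the Koszul calculations at the
nodes.

The method of \cite{DPS} yields some further statements, notably a version
for the whole family of $\lambda$-connections \cite[Theorem 3.7]{DPS} and a
local comparison of $K_a$ with the $V$-filtered de Rham complex. These are
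not part of Theorem \ref{mainth}, and we do not reprove them. Our reduction
to $\hh^0$ also uses that the fibers are curves, so it does not settle the
case of higher dimensional fibers raised in \cite[\S7.4]{DPS}.

\end{document}
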